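\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=21cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title[Normalized solutions in a non-symmetric well]{Infinitely many normalized solutions for the NLS equation with a non-symmetric potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the focusing $L^2$-subcritical NLS equation on $\R^N$, with an attractive potential of power-like decay and regular tail, has infinitely many solutions of every prescribed mass. No symmetry, smallness or monotonicity of the potential is required. The nonlinearity is restricted only near the origin, so combined powers of arbitrary growth are allowed. For long-range wells, such as Coulomb potentials with several centers, subcriticality can be dropped as well. The result extends to wells decaying more slowly than every exponential, and we show that this rate is optimal on the line.
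\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of solutions $(u,\lambda)\in H^1(\R^N)\times\R$ of
\begin{equation}\label{eq}
-\Delta u+V(x)u+\lambda u=f(u)\qquad\text{in }\R^N,\quad N\ge1,
\end{equation}
having prescribed mass $\mu>0$, that is,
\[
u\in S_\mu:=\Big\{u\in H^1(\R^N):\ \int u^2=\mu\Big\}.
\]
The potential $V$ vanishes at infinity, $f$ is odd, and all functions are real valued. These \emph{normalized solutions} are the profiles of standing waves $e^{i\lambda t}u(x)$ of the corresponding Schr\"odinger equation. They are critical points on $S_\mu$ of the energy
\[
E(u):=\int\Big(\frac12|\nabla u|^2+\frac12Vu^2-F(u)\Big),\qquad F(t):=\int_0^tf,
\]
and the frequency $\lambda$ is the Lagrange multiplier.

The model case is $f(t)=|t|^{p-2}t$ with $2<p<2+4/N$. If $V\le0$, then $E$ has a minimizer on every $S_\mu$ by the concentration-compactness principle of P.-L. Lions \cite{Li1}; see \cite{IM} for general nonlinearities. If $V\equiv0$, there are infinitely many solutions of each mass, which are found in spaces of symmetric functions \cite{HT,JL}. The question we address is whether this multiplicity persists in a potential well without symmetry.

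As far as we know, this was open even for the Coulomb potential of nuclei in general position. Lions \cite{Li2} obtained infinitely many solutions of Hartree and Hartree--Fock equations with such potentials, but there the nonlinearity is repulsive. A focusing nonlinearity allows solitons to escape to infinity. In the model case, $k$ solitons of mass $\mu/k$ moving apart form a non-compact Palais--Smale sequence, so compactness fails at negative levels accumulating at $0$. It fails at further levels, generated by solutions of smaller mass and by sign-changing solitons, whose location is unknown.

Normalized solutions other than global minimizers have been found in several neighboring settings: for $L^2$-supercritical equations with small or radial potentials \cite{BMRV,CJ}, in concentration regimes \cite{PPVV}, for periodic potentials under a nondegeneracy condition \cite{AW}, and on bounded domains \cite{Bd}. When $\lambda$ is fixed and the mass is free, M. Clapp and T. Weth \cite{ClW} found a finite number of solutions in non-symmetric wells. G. Cerami, G. Devillanova and S. Solimini \cite{CDS} found infinitely many when $V$ is radially increasing, with a control on its angular derivatives. For potentials approaching their limit from above, see \cite{Zh} and its references. These fixed-frequency results do not allow one to prescribe the mass.

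\subsection{Statement of the main results}

We assume throughout that:
\begin{itemize}
\item[($f$)] $f\in C^1(\R)$ is odd, $f'(0)=0$, and $f'$ is positive and non-decreasing on $(0,t_0]$ for some $t_0>0$;
\item[($V$)] $V\in L^r_{\rm loc}(\R^N)$ for some $r>\max\{1,N/2\}$, and $V(x)\to0$ as $|x|\to\infty$.
\end{itemize}
There is no growth condition on $f$, since our solutions will be bounded.

The remaining assumption says that $V$ has an outward slope, not exponentially small, along a sequence of closed hypersurfaces going to infinity. We call $V$ \emph{admissible} if there is a negative function $U\in C^1(\R^N)$, vanishing at infinity, with the following property. For every $a>0$ there exists $h\in(0,a)$ such that each point $y$ with $U(y)=-h$ admits a unit vector $\xi$ and a radius $\ell\in[1/a,|y|/2]$ for which
\begin{equation}\label{adm}
\partial_\xi U\ge e^{-a\ell}+\frac1a\osc_{B_\ell(y)}(V-U)\qquad\text{in }B_\ell(y).
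\end{equation}
Here $\osc$ is the essential oscillation. Away from these balls, nothing beyond ($V$) is required, not even a sign.

\begin{theorem}\label{thm: main}
Let $V$ be admissible, and suppose that
\begin{equation}\label{bind}
\lim_{t\to0^+}\frac{f(t)}{t^{1+4/N}}=+\infty\qquad\text{or}\qquad\lim_{|x|\to\infty}|x|^2V(x)=-\infty.
\end{equation}
Then for every $\mu>0$ equation \eqref{eq} has infinitely many solutions $(u_n,\lambda_n)$ with $u_n\in S_\mu\cap L^\infty(\R^N)$. They satisfy
\[
0<\lambda_n\to0,\qquad 0>E(u_n)\to0,\qquad \|u_n\|_\infty\to0.
\]
\end{theorem}

The next statement gives two large classes of admissible potentials. The first involves no monotonicity. The second is the class considered in \cite{CDS}.

\begin{proposition}\label{prop: classes}
The potential $V$ is admissible in each of the following cases.
\begin{itemize}
\item[($i$)] $V=U+o(|x|^{-m-1})$ at infinity for some $m>0$, where outside a ball $U$ is of class $C^{N+1}$ and, for some $c,C>0$,
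\[
U(x)\le-c|x|^{-m},\qquad|\partial^\alpha U(x)|\le C|x|^{-m-|\alpha|}\quad\text{for }|\alpha|\le N+1.
\]
\item[($ii$)] Outside a ball $V$ is of class $C^1$ with $|\nabla V|\le C\,\partial_rV$, where $C>0$ and $\partial_r$ is the radial derivative, and $e^{a|x|}\partial_rV\to+\infty$ at infinity for every $a>0$.
\end{itemize}
\end{proposition}

\begin{corollary}\label{cor}
Let $V$ be as in Proposition \ref{prop: classes}-($i$), and let
\[
f(t)=|t|^{p-2}t+\beta|t|^{q-2}t,\qquad 2<p<q<\infty,\quad\beta\in\R.
\]
If $p<2+4/N$ or $m<2$, then \eqref{eq} has infinitely many solutions of every mass.
\end{corollary}

For instance, the corollary covers:
\begin{itemize}
\item[(a)] the potential $V=-\sum_iZ_i/|x-x_i|$ in $\R^3$, with finitely many arbitrary centers and $\sum_iZ_i>0$, for every $p>2$;
\item[(b)] the combined nonlinearities of \cite{So} with focusing $L^2$-subcritical lower order term, including the masses for which $E$ is unbounded from below.
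\end{itemize}

Case ($ii$) of Proposition \ref{prop: classes} includes $V=-e^{-|x|^\sigma}$ for $0<\sigma<1$. On the line, Theorem \ref{thm: main} fails for $\sigma=1$.

\begin{proposition}\label{prop: sharp}
Let $N=1$, $f(t)=|t|^{p-2}t$ with $2<p<6$, and $|V(x)|\le Ce^{-b|x|}$ for some $b>0$. If $(u_n,\lambda_n)$ are $H^1$ solutions of \eqref{eq} with $0<\lambda_n\to0$ and $\|u_n\|_\infty\to0$, then $\int u_n^2\to0$.
\end{proposition}

\begin{remark}
If $-\Delta+V$ has a negative eigenvalue, then $u_n$ changes sign for large $n$. Indeed, let $-\nu_1$ be the lowest eigenvalue, with eigenfunction $\varphi>0$. A solution with $0\le u\le t_0$ satisfies $(\lambda-\nu_1)\int u\varphi=\int f(u)\varphi>0$, so that $\lambda>\nu_1$.
\end{remark}

\begin{remark}
Assumption \eqref{bind} cannot be omitted. If $N\ge3$, $V\ge-(N-2)^2/(8|x|^2)$ and $f(t)=o(|t|^{1+4/N})$ at $0$, then the Hardy and Gagliardo--Nirenberg inequalities give $E(u)>0$ for all $u\in S_\mu$ of small amplitude. On the other hand, our proof does not reach wells oscillating at unit scale, such as $-(2+\sin x_1)/(1+|x|)$, and we leave that case open.
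\end{remark}

The proof has two parts. First we weaken the nonlinearity outside a bounded set $\Omega$, as in the penalization method of M. del Pino and P. Felmer \cite{DF}. We find a critical point of large Morse index, and we confine its frequency to a compact interval, close to $0$, which does not depend on $\Omega$. The use of Morse indices to locate Lagrange multipliers goes back to \cite{Li2}, and modifying $f$ away from the origin to produce small solutions is a device from \cite{Wa}.

Then we choose $\Omega$ so that the penalization is inactive. This rests on a local Pohozaev identity, an idea of \cite{CDS} which was combined with penalization by S. Chen and Z.-Q. Wang \cite{CW} in the semiclassical limit. Here $\Omega$ is a sublevel set of $U$. A single suitable regular value of $U$ is then enough for each solution, which is why Sard's theorem can replace monotonicity.

\subsection*{Structure of the paper} Section \ref{sec: pre} sets up the truncated problems and a finite-dimensional lemma. Theorem \ref{thm: main} is proved in Section \ref{sec: main}, and Propositions \ref{prop: classes} and \ref{prop: sharp} in Section \ref{sec: pot}.

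\section{Preliminaries}\label{sec: pre}

From now on $\mu>0$ is fixed, $\|\cdot\|$ is the norm of $H^1(\R^N)$, and $\Lambda:=f'(t_0)$.

\subsection{The potential term}

By ($V$) and the Sobolev and Rellich theorems, the quadratic form $\int Vu^2$ is compact on $H^1(\R^N)$, and
\begin{equation}\label{form}
\int|V|u^2\le\frac12\int|\nabla u|^2+C_V\int u^2 .
\end{equation}
Moreover, there are $C_0>0$ and $\gamma\in(0,1)$ such that every $H^1$ solution of $-\Delta u+Vu=q(x)u$ with $|q|\le\Lambda+1$ satisfies
\begin{equation}\label{loc}
\|u\|_{C^{0,\gamma}(B_{1/2}(y))}\le C_0\|u\|_{L^2(B_1(y))}\qquad\text{for all }y\in\R^N.
\end{equation}
Indeed, the norms $\|V\|_{L^r(B_1(y))}$ are uniformly bounded, so \eqref{loc} follows from the local boundedness estimate \cite[Theorem 4.1]{HL} and interior $W^{2,r}$ estimates.

\subsection{Truncated problems}

For $s\in(0,t_0]$ let
\[
f_s(t):=\int_0^tf'(\min\{|\sigma|,s\})\,d\sigma,\qquad F_s(t):=\int_0^tf_s,\qquad D_s(t):=tf_s(t)-2F_s(t).
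\]
The function $f_s$ is odd, of class $C^1$, convex on $[0,\infty)$, and equal to $f$ on $[-s,s]$. Hence
\begin{equation}\label{fs}
0\le\frac{f_s(t)}t\le f_s'(t)=f'(\min\{|t|,s\})\le\Lambda,\qquad 0\le F_s\le F_{t_0}.
\end{equation}
Since $f'(0)=0<f_s'(t)$ for $t>0$, we have $D_s'(t)=tf_s'(t)-f_s(t)>0$ there. Thus the even function $D_s$ is positive and increasing on $(0,\infty)$.

Given $s$ and a bounded open set $\Omega$, we put
\[
g(x,t):=\begin{cases}f_{t_0}(t)&\text{if }x\in\Omega,\\ f_s(t)&\text{if }x\notin\Omega,\end{cases}\qquad G(x,t):=\int_0^tg(x,\sigma)\,d\sigma.
\]
We consider the equation
\begin{equation}\label{trunc}
-\Delta u+Vu+\lambda u=g(x,u)
\end{equation}
and its energy
\[
J(u):=\int\Big(\frac12|\nabla u|^2+\frac12Vu^2-G(x,u)\Big).
\]
By \eqref{form} and \eqref{fs}, there is $M>0$, independent of $s$ and $\Omega$, such that
\begin{equation}\label{bound}
u\in S_\mu,\quad J(u)\le0\qquad\Longrightarrow\qquad\|u\|^2\le M.
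\end{equation}
Also, if $u\in S_\mu$ and $J'(u)u+\lambda\mu=0$, then
\begin{equation}\label{lambda}
\lambda\mu=-2J(u)+\int\big(g(x,u)u-2G(x,u)\big)\ge-2J(u).
\end{equation}

\subsection{Even functions on a sphere}

We shall use the following standard consequence of Morse theory.

\begin{lemma}\label{lem: morse}
Let $S$ be a sphere centered at the origin of a finite-dimensional Euclidean space, let $X$ be a linear subspace of dimension $d+1$, and let $\Phi\in C^2(S)$ be even. Then $\Phi$ has a critical point $u$ with $\Phi(u)\le\max_{S\cap X}\Phi$, at which the Hessian is non-positive on a $d$-dimensional subspace of $T_uS$.
\end{lemma}

\begin{proof}
View $\Phi$ as a function on the projective space $\mathbb P=S/\{\pm1\}$. Take smooth Morse functions $\Phi_j\to\Phi$ in $C^2(\mathbb P)$, and regular values $c_j>\max_{S\cap X}\Phi_j$ of $\Phi_j$ with $c_j\to\max_{S\cap X}\Phi$. The set $\{\Phi_j\le c_j\}$ contains a $d$-dimensional projective subspace, whose class in $H_d(\mathbb P;\mathbb Z_2)$ is not zero. Therefore $H_d(\{\Phi_j\le c_j\};\mathbb Z_2)\ne0$, and by \cite[Theorem 3.5]{Mi} this set contains a critical point of $\Phi_j$ of index $d$. Along a subsequence, these points and the negative eigenspaces of the Hessians converge, and the limit has the required properties.
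\end{proof}

\section{Proof of the main result}\label{sec: main}

In this section the assumptions of Theorem \ref{thm: main} are in force.

\subsection{Solutions of the truncated problems}

We first show that a large Morse index forces a small frequency.

\begin{lemma}\label{lem: index}
For every $\tau\in(0,1]$ there is an integer $k$, independent of $s$ and $\Omega$, with the following property. If $u\in S_\mu$ and $\lambda\ge\tau$, then the form
\[
Q_{u,\lambda}(v):=\int\Big(|\nabla v|^2+\big(V+\lambda-\partial_tg(x,u)\big)v^2\Big)
\]
is positive definite on a subspace of $H^1(\R^N)$ of codimension at most $k$.
\end{lemma}

\begin{proof}
By compactness, $|\int Vv^2|\le\frac\tau4\|v\|^2$ on a subspace $Y$ of finite codimension $k_0$. Fix $\theta\in(0,t_0]$ with $f'(\theta)\le\tau/4$, and let $Z:=\{|u|>\theta\}$. Then $|Z|\le\mu/\theta^2$, and $\partial_tg(x,u)\le\tau/4+\Lambda\mathbf 1_Z$ by \eqref{fs}.

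Divide $\R^N$ into cubes of side $\delta:=(\tau/(8\Lambda))^{1/2}$, and call a cube $K$ heavy if $|Z\cap K|>\delta^2|K|$. There are at most $\mu\theta^{-2}\delta^{-N-2}$ heavy cubes. Suppose that $v\in Y$ has mean value $v_K=0$ on each of them. On every cube, the Poincar\'e inequality gives
\[
\int_{Z\cap K}v^2\le2\int_K|v-v_K|^2+2|Z\cap K|\,v_K^2\le2\delta^2\int_K\big(|\nabla v|^2+v^2\big).
\]
Summing, $\Lambda\int_Zv^2\le\frac\tau4\|v\|^2$, and so $Q_{u,\lambda}(v)\ge\frac\tau4\|v\|^2$. Any integer $k\ge k_0+\mu\theta^{-2}\delta^{-N-2}$ is therefore suitable.
\end{proof}

Assumption \eqref{bind} is used only in the next lemma.

\begin{lemma}\label{lem: neg}
For every $d\ge1$ there is a $d$-dimensional space $X\subset C_c^\infty(\R^N)$ such that $\|u\|_\infty\le t_0$ and $E(u)<0$ for all $u\in X\cap S_\mu$.
\end{lemma}

\begin{proof}
Let $X_0\subset C_c^\infty(\{1<|x|<2\})$ have dimension $d$. For $w\in X_0\cap S_\mu$, the function $w_\rho:=\rho^{-N/2}w(\cdot/\rho)$ belongs to $S_\mu$, and $\|w_\rho\|_\infty\le t_0$ for large $\rho$. We have
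\[
\rho^2E(w_\rho)=\frac12\int|\nabla w|^2+\frac12\int\rho^2V(\rho x)w^2-\rho^{N+2}\int F(\rho^{-N/2}w).
\]
If $|x|^2V\to-\infty$, the second term tends to $-\infty$ as $\rho\to\infty$, uniformly in $w$. The third term is non-positive, so it suffices to take $\rho$ large.

In the other case $F(t)/|t|^{2+4/N}\to+\infty$ as $t\to0$, and the third term tends to $-\infty$ uniformly in $w$. We fix $\rho$ so that the sum of the first and third terms is at most $-1$. Then we translate all the functions $w_\rho$ by one large vector, which makes the potential term as small as we wish.
\end{proof}

\begin{lemma}\label{lem: exist}
For every $\tau\in(0,1]$ there exist $\lambda_0\in(0,1]$ and $R>0$ with the following property. If $f'(s)\le\lambda_0/4$ and $\Omega\supset B_R(0)$, then \eqref{trunc} has a solution $u\in S_\mu$ with $\lambda\in[\lambda_0,\tau]$ and $J(u)<0$.
\end{lemma}

\begin{proof}
Take $k$ from Lemma \ref{lem: index}, and $X$ from Lemma \ref{lem: neg} with $d=k+2$. Let $B_R(0)$ contain the supports of all elements of $X$, and set
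\[
c:=\max_{X\cap S_\mu}E<0,\qquad\lambda_0:=\min\{1,-2c/\mu\}.
\]
For $s$ and $\Omega$ as in the statement, $J=E$ on $X\cap S_\mu$.

Let $X\subset X_1\subset X_2\subset\dots$ be finite-dimensional subspaces of $C_c^\infty(\R^N)$ whose union is dense in $H^1(\R^N)$. The functional $J$ is even and of class $C^2$ on each $X_j$. Lemma \ref{lem: morse} gives $u_j\in X_j\cap S_\mu$ and $\lambda_j\in\R$ such that
\begin{equation}\label{galerkin}
J(u_j)\le c,\qquad J'(u_j)v+\lambda_j\int u_jv=0\quad\text{for all }v\in X_j,
\end{equation}
and such that the constrained Hessian $Q_{u_j,\lambda_j}$ is non-positive on a space of dimension $k+1$. Hence $\lambda_j<\tau$ by Lemma \ref{lem: index}, while $\lambda_j\ge\lambda_0$ by \eqref{lambda}.

By \eqref{bound}, along a subsequence $\lambda_j\to\lambda\in[\lambda_0,\tau]$, and $u_j\to u$ weakly in $H^1$, in $L^2_{\rm loc}$ and almost everywhere. Passing to the limit in \eqref{galerkin}, we see that $u$ solves \eqref{trunc}. Testing this equation with $u$ gives
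\[
\int|\nabla u|^2+\frac\lambda2\int u^2+\int_{\R^N\setminus\Omega}\Big(\frac\lambda2u^2-g(x,u)u\Big)=-\int Vu^2+\int_\Omega\Big(g(x,u)u-\frac\lambda2u^2\Big).
\]
By \eqref{galerkin}, $u_j$ satisfies the same identity up to $o(1)$. The right-hand sides converge, because $\Omega$ is bounded and the potential term is compact.

The three terms on the left are lower semicontinuous along the sequence. For the third one this is Fatou's lemma, since $f'(s)\le\lambda_0/4$ makes the integrand non-negative. Hence each of them converges, and $u_j\to u$ strongly in $H^1$. In particular $u\in S_\mu$ and $J(u)\le c$.
\end{proof}

\subsection{Removing the penalization}

Since $\lambda_0$ does not depend on $\Omega$, we are free to choose $\Omega$ after $\lambda_0$. This is where admissibility enters.

\begin{lemma}\label{lem: remove}
Let $\lambda_0\in(0,1]$, $R>0$, and $s\in(0,t_0]$ with $f'(s)\le\lambda_0/4$. There is a bounded open set $\Omega\supset B_R(0)$ such that every solution $u\in S_\mu$ of \eqref{trunc} with $\lambda\in[\lambda_0,1]$ and $J(u)\le0$ satisfies $|u|\le s$ in $\R^N\setminus\Omega$.
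\end{lemma}

\begin{proof}
\emph{Step 1: choice of $\Omega$.} Enlarging $R$, we may assume that $|V|,|U|\le\lambda_0/4$ outside $B_R(0)$. Put
\[
\nu:=(s/C_0)^2,\qquad n:=\lfloor\mu/\nu\rfloor,\qquad b:=\frac{\log(1+\lambda_0)}{16(n+1)},
\]
and fix $a>0$ so small that
\begin{equation}\label{a}
a\le\min\Big\{b,\frac\nu M\Big\},\qquad\frac1a\ge\max\{R,16(n+1)\},\qquad16Me^{-b/a}<\nu,\qquad U<-a\ \text{ on }B_R(0).
\end{equation}
Let $h\in(0,a)$ be given by admissibility, and define $\Omega:=\{U<-h\}$. This set is open, bounded, and contains $B_R(0)$.

Let $u$ be as in the statement. By \eqref{loc}, $u$ is continuous, and
\begin{equation}\label{lump}
\int_{B_1(z)}u^2\ge\nu\qquad\text{for every }z\in Z:=\{|u|\ge s\}.
\end{equation}
We claim that $Z\cap\partial\Omega=\emptyset$. Suppose instead that $y\in Z\cap\partial\Omega$. Then $U(y)=-h$, so there are $\xi$ and $\ell$ as in \eqref{adm}. Since $|y|\ge2\ell$ and $\ell\ge R$, the ball $B:=B_\ell(y)$ does not meet $B_R(0)$.

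\smallskip
\emph{Step 2: an annulus where $u$ is exponentially small.} By \eqref{lump}, a maximal family of points $z_i\in Z$ with mutual distances at least $2$ has at most $n$ elements, and the balls $B_2(z_i)$ cover $Z$. Divide $(\ell/2,\ell)$ into $n+1$ open intervals of length $4L$, where
\[
L:=\frac{\ell}{8(n+1)}\ge2.
\]
One of them, say $(\rho-2L,\rho+2L)$, contains none of the numbers $|z_i-y|$. Set
\[
A_\sigma:=\big\{x:\ \big||x-y|-\rho\big|<\sigma\big\},\qquad I(\sigma):=\int_{A_\sigma}\big(|\nabla u|^2+u^2\big).
\]
Then $A_L\subset B\setminus Z$, and so $(V+\lambda)u^2-g(x,u)u\ge\frac{\lambda_0}2u^2$ in $A_L$.

For $1\le\sigma\le L-1$, test \eqref{trunc} with $\zeta u$, where $\zeta\ge0$ is $1$-Lipschitz, equals $1$ on $A_\sigma$ and vanishes outside $A_{\sigma+1}$. We obtain
\[
\frac{\lambda_0}2I(\sigma)\le\int|\nabla\zeta||u||\nabla u|\le\frac12\big(I(\sigma+1)-I(\sigma)\big),
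\]
that is, $I(\sigma+1)\ge(1+\lambda_0)I(\sigma)$. Iterating and using \eqref{bound},
\begin{equation}\label{small}
I(1)\le(1+\lambda_0)^{2-L}M\le4Me^{-2b\ell}.
\end{equation}

\smallskip
\emph{Step 3: the Pohozaev identity.} Let $\omega:=\osc_B(V-U)$. In $B$ we write $V=U+c_0+W$, where $c_0$ is a constant with $|c_0|\le1/2$, and $|W|\le\omega$. We also write
\[
G(x,t)=F_s(t)+\mathbf 1_\Omega(x)P(t),\qquad P:=F_{t_0}-F_s\ge0.
\]
Take $\eta\in C_c^\infty(B_{\rho+1}(y))$ with $0\le\eta\le1$, $\eta=1$ on $B_{\rho-1}(y)$ and $|\nabla\eta|\le1$. Since $\Delta u$ is bounded in $B$, we have $u\in H^2_{\rm loc}(B)\cap C^1(B)$, and we may test \eqref{trunc} with $\eta\,\partial_\xi u$. The nonlinear term equals
\[
\int\eta\,g(x,u)\,\partial_\xi u=-\int G(x,u)\,\partial_\xi\eta+\int_\Omega\partial_\xi\big(\eta P(u)\big).
\]
Integrating by parts in the other terms, we find
\begin{equation}\label{poho}
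\begin{split}
\frac12\int\eta\,u^2\,\partial_\xi U&+\int_\Omega\partial_\xi\big(\eta P(u)\big)=\int\eta\,Wu\,\partial_\xi u\\
&+\int\Big[\partial_\xi u\,\nabla u\cdot\nabla\eta-\Big(\frac12|\nabla u|^2+\frac12(U+c_0+\lambda)u^2-G(x,u)\Big)\partial_\xi\eta\Big].
\end{split}
\end{equation}

The second integral on the left is non-negative. Indeed, $U$ increases along each chord of $B$ oriented by $\xi$, so $\Omega$ meets the chord in an initial segment. The integral over that segment is the value of $\eta P(u)\ge0$ at its final point. By \eqref{adm} and \eqref{lump} with $z=y$, the left-hand side is therefore at least $\frac\nu2(e^{-a\ell}+\omega/a)$.

On the right, the first integral is at most $\omega M/2$. The last integrand vanishes outside $A_1$, and in $A_1$ we have $|U+c_0+\lambda|\le2$ and $0\le G(x,u)\le u^2/8$. So the last integral is at most $2I(1)$. Using \eqref{small}, we arrive at
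\[
\nu e^{-a\ell}+\frac{\nu\omega}a\le M\omega+16Me^{-2b\ell}.
\]
Since $a\le\nu/M$, $a\le b$ and $\ell\ge1/a$, this gives $\nu\le16Me^{-b/a}$, contradicting \eqref{a}. The claim is proved.

\smallskip
\emph{Step 4: conclusion.} By the claim, $|u|<s$ in a neighborhood of the compact set $\partial\Omega$. Hence $w:=(|u|-s)^+\mathbf 1_{\R^N\setminus\Omega}$ belongs to $H^1(\R^N)$. Outside $\Omega$ we have $|V|\le\lambda_0/4$ and $|g(x,u)|\le\lambda_0|u|/4$. Testing \eqref{trunc} with $w\operatorname{sign}u$ yields
\[
\int|\nabla w|^2+\frac{\lambda_0}2\int|u|w\le0,
\]
so that $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\tau\in(0,1]$. Take $\lambda_0$ and $R$ from Lemma \ref{lem: exist}, then $s\in(0,t_0]$ with $f'(s)\le\lambda_0/4$, and finally $\Omega$ from Lemma \ref{lem: remove}. The two lemmas give a solution $(u_\tau,\lambda_\tau)$ of \eqref{trunc} with
\[
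u_\tau\in S_\mu,\qquad 0<\lambda_\tau\le\tau,\qquad J(u_\tau)<0,\qquad|u_\tau|\le s\ \text{ outside }\Omega.
\]
Thus $g(x,u_\tau)=f_{t_0}(u_\tau)$ and $G(x,u_\tau)=F_{t_0}(u_\tau)$ everywhere. Identity \eqref{lambda} then gives
\[
-\frac{\tau\mu}2\le J(u_\tau)<0,\qquad\int D_{t_0}(u_\tau)\le\tau\mu.
\]

We show that $\|u_\tau\|_\infty\to0$ as $\tau\to0$. By \eqref{loc}, the functions $u_\tau$ are uniformly H\"older continuous. If $\|u_\tau\|_\infty>2\theta$ for some $\theta>0$, then $|u_\tau|\ge\theta$ on a ball whose volume $v_\theta>0$ does not depend on $\tau$. This forces $\tau\mu\ge v_\theta D_{t_0}(\theta)>0$, which is impossible for small $\tau$.

In particular $|u_\tau|\le t_0$ for small $\tau$. Then $u_\tau$ solves \eqref{eq}, and $E(u_\tau)=J(u_\tau)$. Along a sequence $\tau_n\to0$ we obtain non-zero solutions whose amplitudes tend to $0$, so infinitely many of them are distinct.
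\end{proof}

\section{Admissible potentials and optimality of the decay rate}\label{sec: pot}

\begin{proof}[Proof of Proposition \ref{prop: classes}]
($i$) After a change in a bounded set, $U$ is negative and of class $C^1$ on $\R^N$. By the Arzel\`a--Ascoli theorem there are $R_j\to\infty$ such that $U_j(z):=R_j^mU(R_jz)$ converges in $C^N_{\rm loc}(\R^N\setminus\{0\})$ to a function $U_\infty$. By Sard's theorem, $U_\infty$ has a regular value $-\sigma<0$. Set $h_j:=\sigma R_j^{-m}$.

Let $j$ be large and $U(y)=-h_j$. Then $|y|$ is large, so $c|y|^{-m}\le h_j\le C|y|^{-m}$. Hence $z:=y/R_j$ lies in a fixed compact subset of $\R^N\setminus\{0\}$, and $U_j(z)=-\sigma$. Since $-\sigma$ is a regular value of $U_\infty$ and the convergence is locally $C^1$, we have $|\nabla U_j(z)|\ge2\delta$ for some $\delta>0$ independent of $j$ and $y$.

Let $\xi$ be the direction of $\nabla U_j(z)$. By the bound on the second derivatives, $\partial_\xi U_j\ge\delta$ in $B_\kappa(z)$, for a radius $\kappa\le|z|/2$ also independent of $j$ and $y$. With $\ell:=\kappa R_j$, this means that
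\[
\partial_\xi U\ge\delta R_j^{-m-1}\qquad\text{in }B_\ell(y).
\]
For fixed $a>0$, the right-hand side of \eqref{adm} is $o(R_j^{-m-1})$, uniformly in $y$. So we may take $h=h_j$ with $j$ large.

($ii$) Outside a ball, $V$ increases strictly to $0$ along rays, and is therefore negative. Let $U$ be a negative $C^1$ function equal to $V$ near infinity. As $h\to0$, the set $\{U=-h\}$ leaves every bounded set. For $y$ in it, take $\xi:=y/|y|$ and $\ell:=\kappa|y|$, where $\kappa:=1/(4C)\le1/4$. If $x\in B_\ell(y)$, then $|x/|x|-\xi|\le2\kappa$ and $|x|\le2|y|$. For fixed $a$ and small $h$, it follows that
\[
\partial_\xi U(x)\ge\partial_rV(x)-2\kappa|\nabla V(x)|\ge\tfrac12\partial_rV(x)\ge e^{-a\kappa|x|/2}\ge e^{-a\ell}.
\]
Since $V=U$ in $B_\ell(y)$, this is \eqref{adm}.
\end{proof}

Corollary \ref{cor} follows, because its nonlinearity satisfies ($f$) for small $t_0$, and each of the conditions $p<2+4/N$ and $m<2$ implies \eqref{bind}. It remains to treat exponentially decaying potentials on the line.

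\begin{proof}[Proof of Proposition \ref{prop: sharp}]
Let $\eps:=b/4$. Let $u\not\equiv0$ be a solution with $\lambda>0$ and $\lambda+\|u\|_\infty^{p-2}\le\min\{1,\eps^2\}$. Below, $C$ denotes constants depending only on $p$ and on the bound for $V$. We show that
\begin{equation}\label{mass}
\int_0^\infty u^2\le CA^2\lambda^{-1/2},\qquad A:=(p\lambda)^{1/(p-2)}.
\end{equation}
The same bound then holds on $(-\infty,0)$ by reflection, and it tends to $0$ with $\lambda$ because $p<6$.

Since $u\in H^2(\R)$, both $u$ and $u'$ vanish at infinity. The positive function $\psi:=(u')^2+\eps^2u^2$ satisfies $|\psi'|\le(2\eps+|V|/\eps)\psi$, whence
\begin{equation}\label{gron}
\psi(y)\le Ce^{b|y-x|/2}\psi(x)\qquad\text{for all }x,y\in\R.
\end{equation}
The function
\[
H:=\frac12(u')^2-\frac\lambda2u^2+\frac1p|u|^p
\]
satisfies $H'=Vuu'$. Integrating over $(x,\infty)$ and using \eqref{gron}, we find a constant $C_1\ge1$ such that
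\[
|H(x)|\le C_1e^{-bx}\big(u(x)^2+u'(x)^2\big)\qquad\text{for }x\ge0.
\]
Define $T>0$ by $C_1e^{-bT}=\lambda/4$. On $[T,\infty)$ the last estimate gives
\[
\frac14(u')^2+\frac1p|u|^p\le\frac34\lambda u^2.
\]
Consequently, on this half-line,
\[
0<|u|\le A,\qquad|u'/u|\le2\sqrt\lambda,\qquad|V|+|H|/u^2\le C\lambda e^{-b(x-T)}.
\]

The equation and the definition of $H$ yield
\[
\Big(\frac{u'}u\Big)'=V-\frac{2H}{u^2}-\Big(1-\frac2p\Big)|u|^{p-2},\qquad(uu')'=2H+Vu^2+2\lambda u^2-\Big(1+\frac2p\Big)|u|^p.
\]
Integrating the first identity gives $\int_T^\infty|u|^{p-2}\le C\sqrt\lambda$, and so $\int_T^\infty|u|^p\le CA^2\sqrt\lambda$. Integrating the second then gives $\lambda\int_T^\infty u^2\le CA^2\sqrt\lambda$. Finally, \eqref{gron} and $\psi(T)\le CA^2$ imply
\[
\int_0^Tu^2\le CA^2e^{bT/2}\le CA^2\lambda^{-1/2}.
\]
This proves \eqref{mass}.
\end{proof}

\end{document}
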